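\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BBZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
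\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Aisle}{Aisle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Gluing silting complexes from their fibres]{Silting complexes and t-structures over an algebra are glued from their fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compactly generated t-structures, and hence the silting complexes, of an arbitrary algebra over a commutative noetherian ring in terms of its fibres, and we prove that silting classes satisfy effective faithfully flat descent. As applications, we classify the torsion classes of all Noether algebras, which settles a problem of Iyama and Kimura, and we answer a question of Antieau and Stevenson on the telescope conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and let $A$ be an $R$-algebra, not necessarily commutative. The \textsl{fibre} of $A$ at a prime ideal $\p$ is the algebra $A(\p)=A\otimes^{\mathbf L}_R\kappa(\p)$ over the residue field $\kappa(\p)$. A silting complex over $A$, or more generally a compactly generated t-structure in $\BD(A)$, induces a t-structure over every fibre. We will say that a family of t-structures over the fibres \textsl{glues} if it is obtained in this way. For $A=R$ the families which glue are known: they are the filtrations of $\Spec(R)$ by Thomason subsets, \cite{AJS}, \cite{Hr}. This statement contains the Hopkins--Neeman classification of thick subcategories, \cite{Ne}, and the classification of $2$-term silting complexes, \cite{AH17}. It is also the basis of the faithfully flat descent theorems for $1$-tilting modules, \cite{HST}, and for $2$-term silting complexes, \cite{Br}, and of the results for longer complexes in \cite{BHM}. In these papers a silting class is descended by descending its Thomason subsets.

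Much less is known when $A$ is not commutative. Localizing subcategories can be studied fibre by fibre, \cite{AS}, \cite{BIKP}, but this does not tell us which of them are generated by compact objects. That problem was solved for path algebras of Dynkin quivers by Antieau and Stevenson, \cite{AS}, and their result was extended to t-structures by Sabatini, \cite{Sa}. It is asked in \cite{AS} whether the telescope conjecture for a category algebra over a noetherian ring follows from the telescope conjecture for its fibres. For Noether algebras, Iyama and Kimura embedded the poset of torsion classes into a poset of compatible families over the fibres, \cite{IK}. They proved that every compatible family glues in some cases, for instance if $R$ is semilocal of dimension at most $1$, and they left the general case open. For compact silting objects over a complete local base we refer to \cite{Fu}.

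In this paper we solve the gluing problem for all algebras over noetherian rings. Theorem \ref{detect} shows, for every commutative ring $R$, that a compactly generated t-structure is determined by its fibres. The main result, Theorem \ref{glue}, states that for noetherian $R$ a family glues if and only if it satisfies a specialization condition and a generic openness condition. No finiteness is required from $A$, and no boundedness from the t-structures. Thus the theorem classifies thick subcategories of perfect complexes as well as silting complexes of any length, Corollary \ref{glue-silting}. For torsion classes over Noether algebras the second condition turns out to be automatic, and this solves the problem of Iyama and Kimura, Theorem \ref{torsion}. In Theorem \ref{telescope} we prove a fibrewise criterion for compact generation, which for $A=R$ is the theorem of Hrbek and Nakamura, \cite{HN}. It gives a positive answer to the question of Antieau and Stevenson, Corollary \ref{tc}. It also implies that silting classes over an arbitrary algebra satisfy effective descent along faithfully flat extensions of a noetherian base, Theorem \ref{descent}.

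Throughout, $R$ is a commutative ring and $A$ is a dg $R$-algebra, which we replace when necessary by a quasi-isomorphic K-flat one. Hence ordinary $R$-algebras are included, and their fibres are ordinary algebras in the flat case. We denote by $\BD(A)$ the derived category of left dg modules, and by $\per A$ its subcategory of compact objects. Colimits are taken in the underlying stable $\infty$-category, \cite{HA}. Unless otherwise stated, tensor products are derived and taken over $R$. For a commutative $R$-algebra $S$ we write $A_S=A\otimes S$ and $M_S=M\otimes S$, and we put $M(\p)=M\otimes\kappa(\p)$. Objects of $\BD(A_S)$ will be viewed in $\BD(A)$ by restriction of scalars. Finally, $K(f)$ is the cone of $f:R\to R$, and $K(\p)$ is the Koszul complex on a chosen finite set of generators of $\p$.

\section{The ascent property and the fibres}

A t-structure in $\BD(A)$ will be written as $\bt=(\CU,\CW)$, where $\CU[1]\subseteq\CU$ and $\Hom(\CU,\CW)=0$. Its truncation triangles are denoted by $uM\to M\to wM$. Note that $M\in\CU$ if and only if the morphism $M\to wM$ is zero, and that a morphism whose cocone is in $\CU$ becomes invertible after applying $w$. We call $\bt$ \textsl{smashing} (in the literature, homotopically smashing) if $\CW$ is closed under filtered colimits. In this case $u$ and $w$ commute with filtered colimits.

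For a set of objects $\CS$, let $\Aisle(\CS)$ be the smallest class which contains $\CS$ and is closed under coproducts, extensions and $[1]$. It is the aisle of a t-structure, said to be \textsl{generated} by $\CS$, \cite[Proposition 1.4.4.11]{HA}. Since $\Aisle(R)=\BD^{\leq0}(R)$, every class with these three closure properties is closed under tensoring with objects of $\BD^{\leq0}(R)$. It is also closed under direct summands. If $\CS\subseteq\per A$ then the t-structure is \textsl{compactly generated}, and it is smashing.

A \textsl{preaisle} of $\per A$ is a full additive subcategory closed under extensions, direct summands and $[1]$. The following known lemma (cf. \cite[Theorem 4.5]{SP}) identifies the preaisles with the compactly generated t-structures.

\begin{lemma}\label{compact}
Let $\CP$ be a preaisle of $\per A$ and $M\in\Aisle(\CP)$. Every morphism from a compact object to $M$ factors through an object of $\CP$. Consequently, $M$ is a filtered colimit of objects of $\CP$, and $\Aisle(\CP)\cap\per A=\CP$.
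\end{lemma}

\begin{proof}
The class of objects with this factorization property contains $\CP$, and it is closed under coproducts and $[1]$. Let $M'\to M\to M''$ be a triangle with outer terms in this class, and let $C\to M$ be a morphism with $C$ compact. We factor $C\to M''$ through $P''\in\CP$. If $F$ is the cocone of $C\to P''$, we factor the induced morphism $F\to M'$ through $P'\in\CP$. Then $C\to M$ factors through the pushout of $P'\leftarrow F\to C$, which is an extension of $P''$ by $P'$. This proves the first statement.

The category of objects of $\CP$ over $M$ has finite colimits, so it is filtered. By the first statement, the morphism from its colimit to $M$ is inverted by $\Hom(C,-)$ for all compact $C$, hence it is invertible. If $M$ is compact, we factor its identity to obtain $M\in\CP$.
\end{proof}

\begin{lemma}\label{ascent}
Let $\bt=(\CU,\CW)$ be a smashing t-structure in $\BD(A)$, and let $S$ be a commutative $R$-algebra. The objects of $\BD(A_S)$ whose restrictions are in $\CU$, respectively in $\CW$, form a smashing t-structure $\bt_S$. If $\CS$ generates $\bt$ then the objects $X_S$, $X\in\CS$, generate $\bt_S$. If $S$ is flat then $(wM)_S\cong w(M_S)$ for all $M$.
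\end{lemma}

\begin{proof}
Every object is a filtered colimit of compact objects, so $\bt$ is generated by the set of all $uC$ with $C$ compact. Let $\CS$ be any generating set, and let $(\CU',\CW')$ be generated by the objects $X_S$. By adjunction, $\CW'$ consists of the objects whose restrictions are in $\CW$. Since $X\otimes S\in\CU$ for $X\in\CS$, the restriction functor sends $\CU'$ into $\CU$. Hence it preserves truncation triangles. It also reflects zero objects, so $\CU'$ is the preimage of $\CU$. For the last statement, a flat module is a filtered colimit of finitely generated free modules, hence $\CW\otimes S\subseteq\CW$.
\end{proof}

We call $\bt(\p)=\bt_{\kappa(\p)}$ the \textsl{fibre} of $\bt$ at $\p$.

\begin{lemma}\label{spread}
Let $\bt=(\CU,\CW)$ be smashing, and let $S$ be a filtered colimit of commutative $R$-algebras $S_i$. If $Y\in\per A$ and $Y_S\in\CU$ then $Y_{S_i}\in\CU$ for some $i$.
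\end{lemma}

\begin{proof}
The colimit of the objects $w(Y_{S_i})$ is zero, so $Y\to w(Y_{S_i})$ vanishes for some $i$. By Lemma \ref{ascent}, this morphism is adjoint to the truncation morphism of $Y_{S_i}$ with respect to $\bt_{S_i}$.
\end{proof}

\begin{theorem}\label{detect}
Let $R$ be any commutative ring, and let $\bt=(\CU,\CW)$ be a smashing t-structure in $\BD(A)$. A compact object $Y$ belongs to $\CU$ if and only if $Y(\p)\in\CU$ for all $\p\in\Spec(R)$. In particular, inclusions between compactly generated aisles can be tested on the fibres.
\end{theorem}

\begin{proof}
The direct implication is clear. Conversely, suppose that $Y\notin\CU$. By Lemma \ref{spread} and Zorn's Lemma, there is an ideal $\p$ which is maximal with the property $Y\otimes R/\p\notin\CU$. Then $Y\otimes N\in\CU$ for every module $N$ annihilated by an ideal strictly larger than $\p$. If $a,b\notin\p$ and $ab\in\p$ then $R/\p$ is an extension of two such modules, which is impossible. Therefore $\p$ is prime.

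Suppose that $Y(\p)\in\CU$, and let $\eta:Y_{R/\p}\to M=w(Y_{R/\p})$ be the truncation morphism in $\BD(A_{R/\p})$. We have $M_\p=w(Y(\p))=0$. By compactness, $f\eta=0$ for some $f\notin\p$. Hence $\eta$ factors through $Y\otimes R/(\p+fR)\in\CU$, and $\eta=0$. This contradicts the choice of $\p$.
\end{proof}

\begin{corollary}\label{unique}
Suppose that $\Spec(S)\to\Spec(R)$ is surjective. If $\bs$ and $\bt$ are compactly generated and $\bs_S=\bt_S$ then $\bs=\bt$.
\end{corollary}

\begin{proof}
If $\q\in\Spec(S)$ lies over $\p$ then $Y(\p)$ is a direct summand of $Y\otimes\kappa(\q)$ for every $Y$. Hence we can apply Theorem \ref{detect}.
\end{proof}

We now recall the connection with silting theory. Let $B$ be a ring. A bounded complex $T$ of projective right $B$-modules is \textsl{silting} if it generates the derived category and the class $T^{\perp_{>0}}=\{M\mid\Hom(T,M[i])=0\text{ for }i>0\}$ contains $T$ and is closed under coproducts. This class is the \textsl{silting class} of $T$, and two silting complexes are \textsl{equivalent} if they have the same silting class.

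\begin{theorem}[{\cite{MV}, \cite[Section 3]{AH21}}]\label{dictionary}
For every silting complex $T$ over a ring $B$, the class $\{M\mid T\otimes_BM\in\BD^{>0}(\BBZ)\}$ is the coaisle of a t-structure $\bt_T$ in $\BD(B)$. The assignment $T\mapsto\bt_T$ is a bijection from the equivalence classes of silting complexes concentrated in degrees $-n,\dots,0$ onto the compactly generated t-structures $(\CU,\CW)$ such that $\BD^{\leq0}(B)\subseteq\CU\subseteq\BD^{\leq n}(B)$.
\end{theorem}

Let $A$ be an ordinary algebra, and suppose that $A$ or $S$ is flat over $R$. If $T$ is a silting complex over $A$ then $(T_S)^{\perp_{>0}}$ is the preimage of $T^{\perp_{>0}}$, and the latter class contains $T\otimes S$. Hence $T_S$ is silting (cf. \cite[Section 2]{Br}). From $T_S\otimes_{A_S}M\cong T\otimes_AM$ we obtain
\begin{equation}\label{bc}
\bt_{T_S}=(\bt_T)_S .
\end{equation}

\section{The gluing property}

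Suppose that for every $\p\in\Spec(R)$ we have a compactly generated t-structure in $\BD(A(\p))$, with aisle $\CU_\p$. An object $Y\in\per A$ is \textsl{good at $\p$} if $Y(\p)\in\CU_\p$. The objects which are good at $\p$ form a preaisle $\CQ_\p$ of $\per A$. We call the family \textsl{compatible} if it satisfies the following conditions:
\begin{enumerate}[{\rm (C1)}]
\item if $\q\subseteq\p$ then $\CU_\q\subseteq\Aisle\{Y(\q)\mid Y\in\CQ_\p\}$;
\item if $Y\in\per A$ is good at $\p$ then it is good at all points of a non-empty open subset of $V(\p)$.
\end{enumerate}
The case $\q=\p$ of (C1) is automatic in many situations, including that of silting complexes, see Lemma \ref{lift}.

\begin{example}
(a) Let $A=R$ be noetherian. Then $\CU_\p=\BD^{\leq n(\p)}(\kappa(\p))$ with $n(\p)\in\BBZ\cup\{\pm\infty\}$. The top degree of the fibres of a perfect complex is upper semicontinuous. Hence (C1) means that $n(\q)\leq n(\p)$ for $\q\subseteq\p$, and it implies (C2). Thus the compatible families are the filtrations by supports of \cite{AJS}.

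(b) In general (C1) does not imply (C2). Let $R=\BBZ$, and let $A$ be obtained by adjoining a unit to $\bigoplus_p\mathbb F_pe_p$, where the $e_p$ are orthogonal idempotents indexed by the prime numbers. We take $\CU_0=\BD(\mathbb Q)$, and we let $\CU_p$ be generated by all shifts of $(1-e_p)A(p)$. The shifts of $(1-e_p)A$ show that (C1) holds. However, $A$ is good only at the generic point.
\end{example}

\begin{theorem}\label{glue}
Let $R$ be a commutative noetherian ring and let $A$ be a dg $R$-algebra. The assignment $\bt\mapsto(\bt(\p))_{\p\in\Spec(R)}$ is an isomorphism between the poset of compactly generated t-structures in $\BD(A)$ and the poset of compatible families, both ordered by inclusion of aisles. Its inverse sends a family to the t-structure generated by the objects which are good at all prime ideals.
\end{theorem}

\begin{proof}
Suppose that $\bt$ is generated by compact objects. These are good everywhere for the family $(\bt(\p))$, and their fibres generate every $\bt(\q)$. Hence (C1) holds. We obtain (C2) from Lemma \ref{spread}, since $\kappa(\p)$ is the filtered colimit of the rings $(R/\p)[1/f]$, $f\notin\p$. By Theorem \ref{detect}, the assignment preserves and reflects the order, so it is injective.

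Conversely, we consider a compatible family. For $Y\in\per A$ we denote by $Z(Y)$ the closure of the set of primes at which $Y$ is not good. We fix a prime $\q$ and an object $Y_0\in\CQ_\q$. In view of (C1) for $\p=\q$, it is enough to find an object $Y$ such that $Z(Y)=\varnothing$ and $Y_0(\q)$ is a direct summand of $Y(\q)$.

Let us call $Y\in\per A$ \textsl{admissible} if $Y_0(\q)$ is a direct summand of $Y(\q)$ and $Z(Y)\subseteq V(\q)\setminus\{\q\}$. The fibres of $Y_0\otimes K(\q)$ vanish outside $V(\q)$, and this object is good at $\q$. By (C2) it is admissible. Since $R$ is noetherian, we can choose an admissible $Y$ such that $Z(Y)$ is minimal. Suppose that $Z(Y)\neq\varnothing$, and let $\p$ be a minimal prime of $Z(Y)$. In the following, $u$ and $w$ are the truncations of the t-structure generated by $\CQ_\p$.

\begin{claim}\label{c1}
We have $(wY)[1/g]=0$ for all $g\in\p$.
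\end{claim}

We apply Theorem \ref{detect} over the ring $R[1/g]$. It is enough to show that $Y(\fr)\in\Aisle(\CQ_\p)$ for all primes $\fr\neq\p$. If $\fr\subsetneq\p$ then $Y$ is good at $\fr$, and the conclusion follows from (C1) and Lemma \ref{ascent}. Otherwise there exists $h\in\fr\setminus\p$. The fibre of $Y\otimes K(h)$ at $\p$ is zero, so $Y\otimes K(h)\in\CQ_\p$. Its fibre at $\fr$ is $Y(\fr)\oplus Y(\fr)[1]$, and the claim is proved.

\begin{claim}\label{c2}
There exists $Y'\in\CQ_\p$ such that $Y'(\fr)\cong Y(\fr)\oplus Y(\fr)[1]$ for all $\fr\notin V(\p)$.
\end{claim}

Let $x_1,\dots,x_s$ generate $\p$, and let $\iota_m:I_m\to R$ be the cocone of the canonical morphism $R\to K(x_1^m)\otimes\dots\otimes K(x_s^m)$. Then $I_m$ is a perfect complex in $\BD^{\leq0}(R)$, and $\iota_m(\fr)$ is invertible for $\fr\notin V(\p)$. The colimit of the duals of the $I_m$ is the \v Cech complex
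$$\check C=\Big(\bigoplus_iR[1/x_i]\to\bigoplus_{i<j}R[1/x_ix_j]\to\cdots\Big).$$
By Claim \ref{c1} we have
$$\varinjlim\Hom(Y\otimes I_m,wY)\cong\Hom(Y,wY\otimes\check C)=0.$$
Hence for some $\iota=\iota_m:I\to R$ the morphism $Y\otimes\iota$ factors through $uY$. By Lemma \ref{compact} it has a factorization
$$Y\otimes I\overset{\alpha}\longrightarrow Q\overset{\beta}\longrightarrow Y$$
with $Q\in\CQ_\p$. We define $Y'$ as the cone of
$$\varphi=Q\otimes\iota-\alpha\circ(\beta\otimes I):\ Q\otimes I\to Q.$$
Since $Q\otimes I\in\CQ_\p$, we have $Y'\in\CQ_\p$. If $\fr\notin V(\p)$, we use $\iota(\fr)$ to identify $I(\fr)$ with $\kappa(\fr)$. Then $\beta(\fr)\alpha(\fr)=1$ and $\varphi(\fr)=1-\alpha(\fr)\beta(\fr)$. Thus $\varphi(\fr)$ is zero on a direct summand isomorphic to $Y(\fr)$, and it is the identity on a complement. This proves the claim.

\medskip

Outside $V(\p)$ the objects $Y$ and $Y'$ are good at the same primes, and $V(\p)\subseteq Z(Y)$. Therefore $Z(Y')\subseteq Z(Y)$. Since $\q\notin V(\p)$, the object $Y'$ is admissible. By (C2), it is good on a non-empty open subset of $V(\p)$, which is an irreducible component of $Z(Y)$. It follows that $\p\notin Z(Y')$. This contradicts the choice of $Y$, and the proof is complete.
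\end{proof}

Since $\bt\mapsto(\bt(\p))$ commutes with shifts, the theorem restricts to a classification of the thick subcategories of $\per A$ by compatible families of thick subcategories. For silting complexes we obtain the following statement.

\begin{corollary}\label{glue-silting}
Let $A$ be a flat algebra over a commutative noetherian ring $R$, and let $n\geq0$. The assignment $T\mapsto(T(\p))_\p$ is, up to equivalence, a bijection between
\begin{enumerate}[{\rm (1)}]
\item the silting complexes over $A$ concentrated in degrees $-n,\dots,0$;
\item the families of silting complexes over the algebras $A(\p)$, concentrated in the same degrees, whose t-structures are compatible.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{detect}, the inclusions $\BD^{\leq0}\subseteq\CU\subseteq\BD^{\leq n}$ can be tested on the fibres. We apply Theorem \ref{glue}, Theorem \ref{dictionary} and \eqref{bc}.
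\end{proof}

If $A$ is not flat, the same proof identifies the complexes in (1) with the compatible families such that $\BD^{\leq0}\subseteq\CU_\p\subseteq\BD^{\leq n}$ for all $\p$.

\section{The gluing property for Noether algebras}

In this section $R$ is noetherian and $\Lambda$ is a \textsl{Noether algebra}, i.e. an $R$-algebra which is finitely generated as an $R$-module. We denote by $\md\Lambda$ the category of finitely generated left $\Lambda$-modules. A \textsl{torsion class} of $\md\Lambda$ is a subcategory closed under quotients and extensions. These classes parametrize the $2$-term silting complexes over $\Lambda$, see \cite[Section 3]{AH17}. We write $\overline M(\p)=M_\p/\p M_\p$, so $\overline\Lambda(\p)$ is a finite dimensional algebra over $\kappa(\p)$.

Iyama and Kimura proved in \cite{IK} that if $\CT$ is a torsion class of $\md\Lambda$ then $\CT^\p=\{\overline M(\p)\mid M\in\CT\}$ is a torsion class of $\md\overline\Lambda(\p)$, and that $\CT\mapsto(\CT^\p)_\p$ is an embedding of posets. Every family $(\CX_\p)$ in its image satisfies their compatibility condition:
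\begin{enumerate}
\item[(IK)] if $\q\subseteq\p$ and $X\in\CX_\q$ then there exists $M\in\md\Lambda$ such that $\overline M(\q)\cong X$ and $\overline M(\p)\in\CX_\p$.
\end{enumerate}
This corresponds to (C1). The next proposition will provide (C2). Its point is that the element $f$ does not depend on $M$. In its statement and proof the tensor products are not derived.

\begin{proposition}\label{generic}
Suppose that $R$ is a domain with field of fractions $F$, and let $L\in\md\Lambda$. There exists $0\neq f\in R$ with the following property. If $f\notin\p$, and $M\in\md\Lambda$ satisfies $M\otimes F\cong L\otimes F$, then $\overline L(\p)$ belongs to every torsion class which contains $\overline M(\p)$.
\end{proposition}

\begin{proof}
After inverting an element of $R$, we can assume that $L=R^d$ as an $R$-module. Let $a_1,\dots,a_s$ generate the algebra $\Lambda$. Their actions on $L$ form a point $\ell\in M_d(R)^s$. The orbit map $\mathrm{GL}_d\to M_d^s$, $g\mapsto g\ell g^{-1}$, gives an exact sequence
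$$0\to J\to R[M_d^s]\to R[\mathrm{GL}_d]\to C\to0 .$$
The quotient of a finitely generated $R$-algebra by a finitely generated subalgebra is generically free as an $R$-module, \cite[Lemma 8.1]{HR}. Hence, after inverting another element, we can assume that $C$ is free. Then the sequence remains exact after every base change. It follows that for every homomorphism from $R$ to an algebraically closed field $k$, the zero set of $J$ in $M_d(k)^s$ is the closure of the orbit of $\ell_k$. We will show that no further localization is needed.

Let $\p$ and $M$ be as in the statement. We choose a valuation ring $V$ of $F$ which dominates $R_\p$, and an algebraic closure $k$ of its residue field. The image $N$ of $M\otimes V$ in $M\otimes F$ is finitely generated and torsion-free over $V$, so it is free of rank $d$. In a basis of $N$, the elements $a_i$ act by a point $\nu\in M_d(V)^s$. This point is conjugate to $\ell$ over $F$, hence $J$ vanishes at $\nu$. Therefore $\nu_k$ belongs to the closure of the orbit of $\ell_k$.

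Let $E\in\md\overline\Lambda(\p)$ be such that $\Hom(\overline M(\p),E)=0$, and put $E_k=E\otimes_{\kappa(\p)}k$. Consider the set of all $\xi\in M_d(k)^s$ for which the linear system
$$\psi\,\xi_i=a_i\psi\quad(i=1,\dots,s),\qquad\psi\in\Hom_k(k^d,E_k),$$
has only the zero solution. This set is open. It contains $\nu_k$, since $N\otimes_Vk$ is a quotient of $M\otimes k$. Hence it meets the orbit of $\ell_k$, and we obtain $\Hom(\overline L(\p),E)=0$. A torsion class over a finite dimensional algebra is the left orthogonal of its right orthogonal, so the proof is complete.
\end{proof}

\begin{theorem}\label{torsion}
For every Noether algebra $\Lambda$, the assignment $\CT\mapsto(\CT^\p)_\p$ is an isomorphism between the poset of torsion classes of $\md\Lambda$ and the poset of families of torsion classes $\CX_\p\subseteq\md\overline\Lambda(\p)$ which satisfy {\rm (IK)}.
\end{theorem}

\begin{proof}
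Only the surjectivity has to be proved. Let $(\CX_\p)$ satisfy (IK), and let $A$ be a K-flat dg model of $\Lambda$. Then $A(\p)\in\BD^{\leq0}$ and $H^0(A(\p))=\overline\Lambda(\p)$. We consider the family of t-structures generated by the preaisles
$$\CP_\p=\{X\in\per A(\p)\mid X\in\BD^{\leq0},\ H^0(X)\in\CX_\p\}.$$

Let $\q\subseteq\p$ and $X\in\CP_\q$. We apply (IK) to $H^0(X)$ to obtain a module $M$. A presentation of $M$ gives a morphism $A^a\to A^b$ whose cone $Y$ satisfies $H^0(Y)=M$. Both $Y$ and $A[1]$ are good at $\p$. The aisle generated by $Y(\q)$ and $A(\q)[1]$ contains $\BD^{\leq-1}$, hence it contains $H^0(Y(\q))\cong H^0(X)$, and then $X$. This proves (C1).

Now let $Y$ be any object which is good at $\p$. By Lemma \ref{spread}, applied to the standard t-structure, there is a ring $R'=(R/\p)[1/g]$, $g\notin\p$, such that $Y_{R'}\in\BD^{\leq0}$. By Lemma \ref{compact}, the module $L=H^0(Y_{R'})$ is finitely generated over the Noether $R'$-algebra $H^0(A_{R'})$. Moreover, $H^0(Y(\fr))=\overline L(\fr)$ for all $\fr\in\Spec(R')$. We choose $f\in R'$ as in Proposition \ref{generic}. If $f\notin\fr$ then (IK) provides a module $M$ with $\overline M(\p)\cong\overline L(\p)$ and $\overline M(\fr)\in\CX_\fr$. Applying the proposition to $(M/\p M)[1/g]$, we obtain $\overline L(\fr)\in\CX_\fr$. Thus $Y$ is good at $\fr$, and (C2) is proved.

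Let $\CT$ be the torsion class of all $M\in\md\Lambda$ such that $\overline M(\p)\in\CX_\p$ for all $\p$. If $Y$ is good everywhere then $Y\in\BD^{\leq0}$ by Theorem \ref{detect}, and $H^0(Y)\in\CT$. By Theorem \ref{glue}, the fibres of these objects generate the preaisle $\CP_\q$. Therefore $H^0(X)\in\CT^\q$ for all $X\in\CP_\q$. Every module of $\CX_\q$ has this form, so $\CT^\q=\CX_\q$.
\end{proof}

\section{The descent property}

In this section $R$ is noetherian. Smashing t-structures descend along faithfully flat homomorphisms for formal reasons. The difficulty is to descend their compact generators, and we will do this fibre by fibre.

\begin{lemma}\label{coaisle}
Let $\bt=(\CU,\CW)$ be a smashing t-structure in $\BD(A)$. An object $M$ belongs to $\CW$ if and only if $\RHom_R(\kappa(\p),M_\p)\in\CW$ for all $\p$. In particular, a smashing t-structure is determined by its fibres.
\end{lemma}

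\begin{proof}
The class $\CN(M)=\{N\in\BD(R)\mid\RHom_R(N,M)\in\CW\}$ is closed under coproducts, extensions and $[1]$. If $M\in\CW$ then $M_\p\in\CW$, hence $\kappa(\p)\in\BD^{\leq0}(R)\subseteq\CN(M_\p)$.

Conversely, suppose that $\kappa(\p)\in\CN(M_\p)$ for all $\p$, but $M\notin\CW$. Let $\p$ be an ideal which is maximal with the property $R/\p\notin\CN(M)$. As in Theorem \ref{detect}, $\p$ is prime. Put $H=\RHom_R(K(\p),M)$. If $f\notin\p$ then the cohomology of $K(\p)\otimes K(f)$ is annihilated by $\p+fR$, so this complex is in $\CN(M)$. This means that the cocone of $f:H\to H$ is in $\CW$. The cocone of $H\to H_\p$ is a filtered colimit of such cocones, hence it is in $\CW$. Moreover, $K(\p)_\p$ is a finite extension of objects $\kappa(\p)[j]$ with $j\geq0$, so $H_\p\cong\RHom_R(K(\p)_\p,M_\p)\in\CW$. It follows that $H\in\CW$, i.e. $K(\p)\in\CN(M)$. But $R/\p$ is a direct summand of $K(\p)\otimes R/\p$, and we have a contradiction.
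\end{proof}

We will say that a t-structure in $\BD(A(\p))$ is \textsl{liftable} if it is generated by objects of the form $Y(\p)$ with $Y\in\per A$.

\begin{theorem}\label{telescope}
Let $R$ be a commutative noetherian ring and let $A$ be a dg $R$-algebra. A smashing t-structure in $\BD(A)$ is compactly generated if and only if all its fibres are liftable.
\end{theorem}

\begin{proof}
The direct implication follows from Lemma \ref{ascent}. Conversely, let $\bt=(\CU,\CW)$ be a smashing t-structure with liftable fibres. We denote by $\bs$ the t-structure generated by $\CP=\CU\cap\per A$. Suppose that $\bs\neq\bt$. By Lemma \ref{coaisle}, there is a prime $\q$ which is maximal with the property $\bs(\q)\neq\bt(\q)$. Then we can find $Y\in\per A$ such that $Y(\q)$ is in $\CU$, but not in $\Aisle(\CP)$. Replacing $Y$ by $Y\otimes K(\q)$, we can assume that $Y_\p=0$ for $\p\notin V(\q)$.

By Lemma \ref{spread}, there exists $f\notin\q$ such that $Y(\p)\in\CU$ whenever $f\notin\p$. Theorem \ref{detect} gives $Y[1/f]\in\CU$, that is $(wY)[1/f]=0$. Since $Y$ is compact, we can replace $f$ by a power which annihilates the morphism $Y\to wY$. Then $f$ acts as zero on $wY$. We put $C=Y\otimes K(f)$ and $\widetilde Y=Y\oplus Y[1]$.

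\begin{claim}\label{c3}
We have $w\widetilde Y\cong wC$.
\end{claim}

Indeed, $wY\otimes K(f)\cong wY\oplus(wY)[1]$. Both $C$ and $\widetilde Y$ map to this object, and the corresponding cocones $uY\otimes K(f)$ and $uY\oplus(uY)[1]$ are in $\CU$.

\begin{claim}\label{c4}
If $\CP_f=\{P\in\CP\mid P[1/f]=0\}$ then $uC\in\Aisle(\CP_f)$.
\end{claim}

Let $\bs'$ be the t-structure generated by $\CP_f$, and let $u'C\to C\to M$ be the corresponding truncation triangle. Since $u'C\in\CU$, it is enough to prove that $M\in\CW$. We will use Lemma \ref{coaisle}. If $\p$ does not contain $\q+fR$ then $C_\p=0$, hence $M_\p=0$. If $\p\supseteq\q+fR$ then $\bt(\p)=\bs(\p)$ by the choice of $\q$. Moreover $\bs(\p)=\bs'(\p)$, because for $P\in\CP$ the object $P(\p)$ is a direct summand of the fibre of $P\otimes K(f)\in\CP_f$. The object $\RHom_R(\kappa(\p),M_\p)$ belongs to the coaisle of $\bs'(\p)$, hence to $\CW$. The claim is proved.

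\begin{claim}\label{c5}
There exists $G\in\CP$ such that $G[1/f]\cong\widetilde Y[1/f]$.
\end{claim}

By Claim \ref{c4} and Lemma \ref{compact}, we can write $uC$ as the colimit of a directed system of objects $P_i\in\CP_f$. The objects $C_i=\cone(P_i\to C)$ are compact, $C_i[1/f]=0$, and their colimit is $wC$. The morphism $\widetilde Y\to w\widetilde Y\cong wC$ given by Claim \ref{c3} factors through some $C_j$. For $i\geq j$, let $G_i$ be the cocone of $\widetilde Y\to C_i$. These objects are compact, and their colimit is $u\widetilde Y$. Hence the colimit of the objects $wG_i$ is zero, and there exists $i\geq j$ such that $G_j\to G_i\to wG_i$ vanishes. By the octahedral axiom,
$$\cone(G_j\to G_i)\cong\cone(C_j\to C_i)[-1]\cong\cone(P_j\to P_i)\in\CU.$$
Thus $G_i\to wG_i$ factors through an object of $\CU$, so it is zero. We take $G=G_i$.

\medskip

By Claim \ref{c5}, $Y(\q)$ is a direct summand of $G(\q)\in\Aisle(\CP)$. This contradicts the choice of $Y$, and the proof is complete.
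\end{proof}

We will use the following standard facts. If $S$ is a filtered colimit of $R$-algebras $S_i$ and $X\in\per A_S$, then $X\oplus X[1]$ is the base change of a compact object over some $A_{S_i}$. If $S$ is a localization of $R$ then $X\oplus X[1]$ is the base change of an object of $\per A$. In both cases the objects which descend form a triangulated subcategory, and $X$ is the image of an idempotent endomorphism $e$ of one of them. The cone of $1-e$ is $X\oplus X[1]$.

\begin{lemma}\label{lift}
A compactly generated t-structure in $\BD(A(\p))$, with aisle $\CV$, is liftable in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $H^i(A)=0$ for $i>0$, and $A(\p)[n]\in\CV$ for some $n$;
\item $A=A_0\otimes_{R_0}R$ for a dg $R_0$-algebra $A_0$, where $R_0=\BBZ$, or $R_0$ is regular and $R$ is essentially of finite type over $R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
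By the above remark we can assume that $R$ is local, with maximal ideal $\p$ and residue field $\kappa$. Let $X\in\CV$ be compact over $A(\p)$.

(a) We view $X$ in $\BD(A)$, and we consider its fibre $X(\p)=X\otimes_\kappa(\kappa\otimes_R\kappa)$. The cohomology modules of $\kappa\otimes_R\kappa$ are vector spaces over $H^0(\kappa\otimes_R\kappa)=\kappa$. Therefore, by truncating this bimodule, we see that $X(\p)$ is a finite extension of objects $X[j]$, $j\geq0$, and of an object of $\BD^{\leq-n}\subseteq\CV$. Hence $X(\p)\in\CV$.

The $R$-module $\kappa$ has a resolution by finitely generated free modules. It follows that $A(\p)$, and hence $X$, is almost perfect over $A$, \cite[Proposition 7.2.4.11]{HA}. In particular, there is a morphism $Y\to X$ with $Y\in\per A$ whose cocone is in $\BD^{\leq-n}(A)=\Aisle(A[n])$. Then $Y(\p)\in\CV$ and $X\in\Aisle\{Y,A[n]\}$. By Lemma \ref{ascent}, $X$ belongs to the aisle of $\BD(A(\p))$ generated by $Y(\p)$ and $A(\p)[n]$.

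(b) There is a surjective homomorphism of $R_0$-algebras $Q\to R'$, where $Q$ is regular local and $R'$ is $R$ or its completion. For $R_0=\BBZ$ this is Cohen's structure theorem, and in the other case $Q$ is a localization of a polynomial ring. Since $\kappa$ is perfect over $Q$, the object $X$ is compact over $A_0\otimes_{R_0}Q$. Put $X'=X\otimes_Q\kappa$. The bimodule $\kappa\otimes_Q\kappa$ is bounded, so the argument used in (a) gives $X'\in\Aisle(X)$. Lemma \ref{ascent}, applied over $Q$ to the t-structure generated by $X$, gives $X\in\Aisle(X')$.

Let $Y=(X\otimes_QR')\otimes K(\p)$. Since $A_{R'}\otimes K(\p)\cong A\otimes K(\p)$, we have $Y\in\per A$. Since $R'\otimes\kappa\cong\kappa$, the fibre $Y(\p)$ is the direct sum of $X'$ and finitely many positive shifts of $X'$. Hence $\Aisle(Y(\p))=\Aisle(X)$.
\end{proof}

Recall that the \textsl{telescope conjecture} holds for $\BD(A)$ if every smashing t-structure with $\CU[1]=\CU$ is compactly generated.

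\begin{corollary}\label{tc}
Let $R$ be a commutative noetherian ring. Suppose that $R$ is regular, or that $A=A_0\otimes_\BBZ R$ for a dg ring $A_0$. A smashing t-structure in $\BD(A)$ is compactly generated if and only if all its fibres are compactly generated. In particular, if the telescope conjecture holds for all $\BD(A(\p))$ then it holds for $\BD(A)$.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{telescope} and Lemma \ref{lift}(b).
\end{proof}

The proof of this corollary does not use that $\BD(A)$ has a single compact generator, so $A$ can be a small dg category. For the $R$-linearization of a small category we obtain the answer to the question raised in \cite{AS}. For example, the telescope conjecture holds for hereditary rings, \cite{KS}. Hence it holds for the path algebra of every finite quiver over every commutative noetherian ring.

\begin{lemma}\label{fields}
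Suppose that $R=k$ is a field, and let $L$ be a field extension of $k$. If $\bt$ is smashing and $\bt_L$ is compactly generated then $\bt$ is compactly generated.
\end{lemma}

\begin{proof}
Let $\CU$ be the aisle of $\bt$, and $\CP=\CU\cap\per A$. Every $M\in\CU$ is a direct summand of $M_L$. Hence it is enough to show that every $P\in\per A_L$ which lies in $\CU$ belongs to $\Aisle(\CP)$.

We apply Lemma \ref{ascent} to the two inclusions of $L$ in $L\otimes L$. The object $P\otimes L$ is in the aisle of $\bt_{L\otimes L}$, and this aisle is generated by the objects $L\otimes Q$, where $Q\in\per A_L$ lies in $\CU$. By Lemma \ref{compact}, $P\otimes L\in\Aisle(L\otimes Q)$ for a single such $Q$. Replacing $Q$ by $Q\oplus Q[1]$, we can assume that $Q=Q'\otimes_BL$, where $B\subseteq L$ is a finitely generated $k$-algebra and $Q'\in\per A_B$. We use Lemma \ref{spread} twice, over the base rings $B$ and $L\otimes B$. After enlarging $B$ we obtain $Q'\in\CU$ and
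$$P\otimes B\in\Aisle(L\otimes Q')\subseteq\BD(A_{L\otimes B}).$$
Let $k'$ be the residue field of a maximal ideal of $B$, and $Q''=Q'\otimes_Bk'$. Since $k'$ is finite over $k$, we have $Q''\in\CP$. By base change, $P\otimes k'\in\Aisle(L\otimes Q'')$. Restricting the scalars to $A$, we conclude that $P\otimes k'$ and its direct summand $P$ are in $\Aisle(\CP)$.
\end{proof}

\begin{theorem}\label{descent}
Let $R\to S$ be a faithfully flat homomorphism of commutative rings with $R$ noetherian, and let $A$ be an ordinary $R$-algebra. The following are equivalent for a silting complex $T'$ over $A_S$:
\begin{enumerate}[{\rm (1)}]
\item $T'$ is equivalent to $T_S$ for a silting complex $T$ over $A$;
\item the two base changes of $T'$ to $A_{S\otimes S}$ are equivalent.
\end{enumerate}
In this case $T$ is unique up to equivalence.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from \eqref{bc}, and the uniqueness follows from Corollary \ref{unique}.

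(2)$\Rightarrow$(1) We can assume that $T'$ is concentrated in degrees $-n,\dots,0$. Let $\bt'=(\CU',\CW')$ be its t-structure. By (2), the $m$ base changes of $\bt'$ to $S^{\otimes m}$ coincide. The coface maps between the rings $S^{\otimes m}$ are flat, so the corresponding base change functors commute with the truncations. By faithfully flat descent, $\BD(A)$ is the limit of the $\infty$-categories $\BD(A_{S^{\otimes m}})$, $m\geq1$, along these functors. (For $A=R$ this is \cite[Corollary D.6.3.3]{SAG}, and the general case follows by passing to $A$-modules.) Therefore the classes
$$\CU=\{M\mid M_S\in\CU'\},\qquad\CW=\{M\mid M_S\in\CW'\}$$
form a t-structure $\bt$ in $\BD(A)$. It is smashing, and $\BD^{\leq0}(A)\subseteq\CU\subseteq\BD^{\leq n}(A)$.

The aisle of $\bt_S$ is generated by objects $M_S$ with $M\in\CU$, so it is contained in $\CU'$. Conversely, let $N\in\CU'$. Then $N\otimes S$ is in the aisle of the first base change of $\bt'$ to $S\otimes S$, hence in that of the second one. This means that the restriction of $N$ to $A$ is in $\CU$. Thus $\bt_S=\bt'$.

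For $\p\in\Spec(R)$ we choose $\q\in\Spec(S)$ over $\p$. Then $\bt(\p)_{\kappa(\q)}=\bt'(\q)$ is compactly generated. By Lemma \ref{fields}, $\bt(\p)$ is compactly generated, and it is liftable by Lemma \ref{lift}(a). Theorem \ref{telescope} shows that $\bt$ is compactly generated. By Theorem \ref{dictionary} we have $\bt=\bt_T$ for a silting complex $T$, and $T_S$ is equivalent to $T'$ by \eqref{bc}.
\end{proof}

We end with some comments on the methods and on the hypotheses.

\begin{remark}
(a) The passage from $Y$ to $Y\oplus Y[1]$ in Claims \ref{c2} and \ref{c5} is an adaptation to aisles of the device used by Thomason and Trobaugh to extend perfect complexes, \cite{TT}. For the descent of a compact generator of a whole category along flat covers of finite presentation we refer to To\"en, \cite{To}. In Theorem \ref{descent} no finiteness condition is imposed on $S$.

(b) Theorem \ref{telescope} is false without the noetherian hypothesis. For $A=R$ all fibres are liftable, and Keller constructed a commutative ring for which the telescope conjecture fails, \cite{Ke}.

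(c) We do not know whether Corollary \ref{tc} is valid for every algebra over a singular noetherian ring. We also do not know whether, over a Noether algebra, (C2) follows from (C1) for silting complexes with more than two terms.
\end{remark}

\end{document}
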